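\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\title{Detection of Almost Every Motion of a Rigid Solid\\ in a Perfect Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the position and velocity of a rigid solid of known shape, moving in a two dimensional perfect fluid, from the potential of the flow at one instant. Conca, Malik and Munnier showed that arbitrarily many positions can share one potential, and left open whether a continuum of positions can.

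We prove that a non-zero potential always comes from finitely many positions. Moreover, for every Jordan shape other than a disk, the inverse problem has a unique solution unless the velocity lies in a finite union of lines and planes of the three dimensional space of rigid velocities. Planes do occur. We bound the number of positions in terms of the measurement alone, and the bound is optimal when the dipole term vanishes. Non-circular solids whose conformal map is a Laurent polynomial, and generic solids, have no exceptional velocity besides zero.

Finally, measurements over a time interval determine the trajectory without knowledge of the initial position, unless the solid turns about a fixed point. This exception cannot be removed.
\end{abstract}

\section{Introduction}
\subsection{History}
A body travelling through water disturbs it even when it makes no noise, and fish sense such disturbances with their lateral line. It is natural to ask how much the flow reveals about the place and the motion of the body.

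For a fixed obstacle in a viscous fluid, identification results go back to \cite{ACFKO,DFO}. Conca, Cumsille, Ortega and Rosier \cite{CCOR} considered a moving disk in an ideal fluid and recovered its center and velocity from one boundary measurement.

General shapes were treated by Conca, Malik and Munnier \cite{CMM}. For each $n$, they built a solid with $n$ positions giving the same potential. On the positive side, they detected ellipses, some solids with a fourfold symmetry and one further explicit family, and they tracked a solid whose initial position is known. They asked whether the set of solutions can have positive dimension \cite[Section 6.2]{CMM}, and which solids are detectable \cite[Section 8]{CMM}. We know of no later progress on these questions. Here we answer the first one, and we show that for every shape the failure of detection is confined to exceptional velocities.

\subsection{Problem settings}
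\subsubsection*{Solids and positions}
The plane is identified with $\C$. A \emph{solid} $\cS$ is the closure of the interior of a Jordan curve $\Gamma$, on which no regularity is imposed. The fluid fills $\cF:=\C\setminus\cS$. We fix a solid $\cS_0$, the \emph{shape}, with boundary $\Gamma_0$ and exterior $\cF_0$. A \emph{rigid motion} is a map $g(z)=az+r$ with $|a|=1$, and a \emph{position} is a set $g\cS_0$.

\subsubsection*{Rigid velocity}
The rigid velocity fields $v(z)=w+i\omega z$, with $w\in\C$ and $\omega\in\mathbf R$, form a real vector space $\mathcal V$ of dimension three. Those with $\omega=0$ are the \emph{translations}. A \emph{configuration} consists of a position and a rigid velocity field. We represent it by a pair $(g,v)$, where $v$ is the velocity in the frame of the solid. The field in the fixed frame is then $a\,v\circ g^{-1}$.

\subsubsection*{Fluid dynamics}
With the conventions of \cite[Section 2]{CMM}, the \emph{potential} of $\cS_0$ moving with velocity $v$ is the unique function $\xi_v$, holomorphic in $\cF_0$ and vanishing at infinity, whose imaginary part is continuous up to $\Gamma_0$ and satisfies
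\begin{equation}\label{bc}
\Im\xi_v=\frac\omega2|z|^2-\Im(\bar wz)+\text{constant}\quad\text{on }\Gamma_0 .
\end{equation}
The potential of the configuration $(g,v)$ is $g\cdot\xi_v:=\xi_v\circ g^{-1}$. We write
\[
W:=\{\xi_v:\ v\in\mathcal V\}.
\]
The potentials of a disk of center $c$ are the functions $\lambda/(z-c)$. For any other shape, the linear map $v\mapsto\xi_v$ is injective: if $\xi_v=0$ and $v\ne0$, then \eqref{bc} puts $\Gamma_0$ on a line or on a circle. In that case $\dim W=3$, and the position and the potential together determine the velocity.

\subsubsection*{Measurements}
As in \cite{CMM}, the data are the coefficients of the expansion
\[
\xi(z)=\sum_{j\ge1}\frac{\lambda_j(\nu)}{(z-\nu)^j},\qquad |z-\nu|>R(\nu):=\limsup_j|\lambda_j(\nu)|^{1/j}.
\]
Potentials are therefore compared as germs at infinity. The first non-zero coefficient and its index do not depend on $\nu$. If $\xi\neq0$, the function $R$ has a unique minimizer $\nu(\xi)$ (see Subsection~\ref{sub:sing}), which we call the \emph{center} of $\xi$.

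\subsection{Main results}
A solid at rest produces no flow, so the zero velocity has to be set aside.

\begin{defn}
A velocity $v$ is \emph{ambiguous} if $\xi_v$ is also the potential of a configuration whose position is not $\cS_0$. The shape is \emph{detectable} if $0$ is its only ambiguous velocity.
\end{defn}

If $v$ is not ambiguous, every configuration $(g,v)$ is determined by its potential. Our main result says that this is the rule for all shapes.

\begin{theorem}\label{th:main}
Assume that $\cS_0$ is not a disk.
\begin{enumerate}
\item There is a finite set $\cZ$ of rigid motions, depending only on $\cS_0$, such that $g_1^{-1}g_2\in\cZ$ whenever $(g_1,v_1)$ and $(g_2,v_2)$ have the same non-zero potential.
\item The ambiguous velocities form a finite union of linear subspaces of $\mathcal V$ of dimension at most two.
\end{enumerate}
There is a solid with analytic boundary for which dimension two occurs.
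\end{theorem}

The first assertion also holds for the degenerate shapes allowed in \cite{CMM}, and it answers the question on the dimension of the solution set (Remark~\ref{rem:deg}).

The positions constructed in \cite{CMM} are rotated copies of each other about one point. The next result shows that many positions can arise only in this way, and bounds their number independently of the shape.

\begin{theorem}\label{th:count}
Assume that $\cS_0$ is not a disk. Let $\xi\ne0$ be the potential of a configuration and let $\nu:=\nu(\xi)$.
\begin{enumerate}
\item The positions compatible with $\xi$ fall into at most nine families, the members of a family being images of one another under rotations about $\nu$.
\item If the first non-zero coefficient of $\xi$ has index $m\ge2$, these positions are exactly the images of one of them under the rigid motions $g$ such that $g\cdot\xi=\pm\xi$. There are at most $2m$ of them, and $2m$ is attained for every $m\geq2$.
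\item If $\lambda_1\neq0$, there are at most $\max(18,3n+3)$ positions, where $n$ is the least index $\ge2$ with $\lambda_n(\nu)\ne0$ (and $n:=1$ if there is none). Four positions can occur.
\end{enumerate}
\end{theorem}

Call a solid \emph{polynomial} if the conformal map from the exterior of the unit disk onto its exterior is a Laurent polynomial. Ellipses and the solids of \cite[Section 6.3]{CMM} are of this type.

\begin{theorem}\label{th:poly}
Every polynomial solid other than a disk is detectable. In each of the spaces $\mathcal U_\varrho$ of $C^1$ or analytic shapes defined in Section~\ref{sec:poly}, the detectable shapes contain a dense $G_\delta$ set.
\end{theorem}

Last, we remove the knowledge of the initial position from the tracking theorem of \cite{CMM}.

\begin{theorem}[Tracking]\label{th:track}
Assume that $\cS_0$ is not a disk. Let $g_1(t)$ and $g_2(t)$, $t\in[0,T]$, be $C^1$ motions of the solid with the same potential at every time. Then they have the same velocity field in the fixed frame at every time. Moreover $g_1(t)\cS_0=g_2(t)\cS_0$ for all $t$, unless there is a point $s\in\C$ such that $g_1(t)(s)$ does not depend on $t$. This exception does occur for a solid in uniform rotation.
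\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:ex} contains the examples announced in these statements. Section~\ref{sec:pot} collects properties of the complex potential, and Section~\ref{sec:poly} proves Theorem~\ref{th:poly}. Theorems~\ref{th:main} and~\ref{th:count} are proved in Section~\ref{sec:gen}, and Theorem~\ref{th:track} in Section~\ref{sec:track}. Section~\ref{sec:concl} states what remains open.

\section{Examples of Non-detectable Solids}\label{sec:ex}
We use the level set construction of \cite[Section 2]{CMM}. Suppose that $\xi$ is holomorphic on and outside a Jordan curve $\Gamma$, vanishes at infinity, and that $\Im\xi-\frac12|z-s|^2$ is constant on $\Gamma$. Then $\xi$ is the potential of the solid bounded by $\Gamma$, rotating about $s$ with $\omega=1$.

\subsubsection*{$2m$ positions}
Let $m\geq2$. For small $\varepsilon>0$, the equation $|z-\frac12|^2=1+2\varepsilon\Im z^{-m}$ defines a Jordan curve close to the circle $|z-\frac12|=1$. The solid it bounds, rotating about $\frac12$, has potential $\varepsilon z^{-m}$. Turn this configuration about $0$ through the angle $j\pi/m$ and multiply its velocity by $(-1)^j$. The potential is unchanged. The $2m$ resulting positions are close to disks with distinct centers, so they are distinct. This is the example of \cite{CMM}, doubled by reversing the velocity.

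\subsubsection*{Four positions for a dipole}
For large $L$, the equation $|z^2-1|^2=L(|z|^2-1+2\Im z)$ defines a Jordan curve which, after scaling by $L^{-1/2}$, is close to the unit circle. Dividing the equation by $|z-1|^2$, and then by $|z+1|^2$, we find on this curve
\[
\frac{|z+1|^2}{2}=\frac L2+\Im\frac{L(i-1)}{z-1},\qquad
\frac{|z-1|^2}{2}=\frac L2-\Im\frac{L(i+1)}{z+1}.
\]
Thus rotation about $-1$ produces a dipole at $1$, and rotation about $1$ produces a dipole at $-1$. In particular the solid is not a disk.

Move the first configuration by $z\mapsto\pm e^{i\pi/4}(z-1)$ and the second by $z\mapsto\pm e^{-i\pi/4}(z+1)$, reversing the velocity when needed. We obtain four configurations with potential $\sqrt2L/z$. Their centers of rotation $\pm2e^{\pm i\pi/4}$ are distinct. Since position and potential determine the velocity, the four positions are distinct.

\subsubsection*{A plane of ambiguous velocities}
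\begin{prop}\label{prop:plane}
Let $|\rho|=1$, $\rho\ne1$ and $d:=1/10$. For small $\varepsilon>0$, there is a solid with analytic boundary, close to the disk $|z-d|\le1$, whose potential $\xi$ for the rotation about $d$ and whose potential $\eta$ for the translation $w=1$ satisfy $\xi(z)=\varepsilon\eta(\rho z)$.
\end{prop}

This solid is not a disk, since $\xi$ and $\eta$ would then have their poles at the same point, close to $d$. For $\rho=-1$, the plane spanned by $\xi$ and $\eta$ is invariant under $z\mapsto-z$, while the solid is not. Hence a whole plane of velocities is ambiguous.

\begin{proof}
We solve simultaneously for $\eta$ and for the Schwarz function $\sigma$ of the boundary, that is, the holomorphic function equal to $\bar z$ on it (see \cite{Sh}). Let $\mathcal B$ be the space of bounded holomorphic functions on $\{1/2<|z|<6/5\}$. Let $\mathcal B_-$ be the space of bounded holomorphic functions on $\{|z|>1/2\}$ that vanish at infinity. The projection $P:\mathcal B\to\mathcal B_-$ onto negative powers is bounded. Write $\eta^*(y):=\overline{\eta(\bar y)}$ and $\xi(z):=\varepsilon\eta(\rho z)$, and consider the system
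\begin{equation}\label{syst}
\sigma=d+\frac{1-i\xi+i\,\xi^*\circ\sigma}{z-d},\qquad \eta=P(\sigma+\eta^*\circ\sigma),\qquad(\sigma,\eta)\in\mathcal B\times\mathcal B_-.
\end{equation}
For $\varepsilon=0$ it has the solution $\sigma_0=d+1/(z-d)$, $\eta_0=1/(z-d)$.

We have $|\sigma_0|>0.66$ on the whole disk $|z|<6/5$. Hence the system is of class $C^1$ near this solution. Also, for every $\phi\in\mathcal B_-$, the function $\phi^*\circ\sigma_0$ is holomorphic in that disk, so $P(\phi^*\circ\sigma_0)=0$. The linearized system is therefore triangular with identities on the diagonal, and the Implicit Function Theorem solves \eqref{syst} for small $\varepsilon$.

Let $\Gamma$ be the analytic Jordan curve, close to $|z-d|=1$, on which $2\Im\xi=|z-d|^2-1$. Then $\xi$ is the potential of the rotation about $d$. For $z\in\Gamma$, both $\bar z$ and $\sigma(z)$ are fixed points of
\[
y\mapsto d+\frac{1-i\xi(z)+i\xi^*(y)}{z-d}
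\]
close to $\sigma_0(z)$. There this map has Lipschitz constant $O(\varepsilon)$, so $\sigma(z)=\bar z$.

By \eqref{syst}, the function $\eta+z-\sigma-\eta^*\circ\sigma$ extends holomorphically to $|z|<6/5$. On $\Gamma$ it equals $2i\Im(\eta+z)$, which is purely imaginary, so it is constant. This is \eqref{bc} for $\eta$ and the translation $w=1$.
\end{proof}

\subsubsection*{A rotation that cannot be tracked}
A rotating ellipse can carry closed cells of fluid along with it, a classical phenomenon (see \cite{Mo,Da}). We make one cell part of the solid. Put $z=\zeta+1/\zeta$, with $\zeta=\sqrt x\,e^{i\theta}$ and $x>1$, and let $\xi:=2i\zeta^{-2}$, an even function of $z$. Then
\[
\frac{|z|^2}2-\Im\xi-\frac54=\frac{x-2}{2x}\Big(x-\frac12+2\cos2\theta\Big).
\]
Let $\cS_0$ be the union of the filled ellipse bounded by $x=2$ and the cell $\{2\le x\le\frac12-2\cos2\theta,\ 0<\theta<\pi\}$. The right-hand side vanishes on the Jordan curves $\Gamma_0$ and $-\Gamma_0$, which are different. So the motions $e^{it}\cS_0$ and $-e^{it}\cS_0$ have the same potential at all times, and never the same position.

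\section{The Complex Potential}\label{sec:pot}
After a dilation, the conformal map from $\{|\zeta|>1\}$ onto $\cF_0$ reads
\[
f(\zeta)=\zeta+c_0+\sum_{k\ge1}c_{-k}\zeta^{-k}.
\]
By Carath\'eodory's theorem it extends to a homeomorphism from the unit circle onto $\Gamma_0$. Set $h:=f^{-1}$ and $\kappa:=c_{-1}$. Since $\cS_0$ has positive area, the Area Theorem gives $|\kappa|<1$. The potential of the translation $w$ is classical (see \cite[Section 3]{CMM}):
\begin{equation}\label{transl}
\xi_w=\bar w\,(h-z+c_0)+\frac wh,\qquad \lambda_1(\xi_w)=w-\kappa\bar w .
\end{equation}
Thus $\lambda_1$ is an isomorphism from the plane $W_0$ of translation potentials onto $\C$. If $\cS_0$ is not a disk, it follows that $W=W_0\oplus W_*$, where $W_*:=W\cap\ker\lambda_1$ is a line.

\begin{lemma}\label{lem:transl}
Two positions that have the same potential for the same translation $w\ne0$ coincide.
\end{lemma}
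\begin{proof}
Let $\cF_1$ and $\cF_2$ be the fluid domains. By \eqref{transl}, the function $\bar wz+\xi$ maps $\cF_j$ conformally onto the complement of a horizontal segment $I_j$. Its inverse $\Phi_j$ has different limits from above and from below at each interior point of $I_j$, because the boundary is a Jordan curve.

The maps $\Phi_1$ and $\Phi_2$ agree near infinity, hence on the connected set $\C\setminus(I_1\cup I_2)$. If $I_1\not\subset I_2$, some interior point of $I_1$ lies outside $I_2$. There $\Phi_2$ is continuous and $\Phi_1$ jumps, a contradiction. By symmetry $I_1=I_2$, and so $\cF_1=\cF_2$.
\end{proof}

\begin{lemma}\label{lem:disk}
Suppose that $W$ contains two polynomials in $1/(z-\nu)$ of the same degree $n$, whose leading coefficients are linearly independent over $\mathbf R$. Then $\cS_0$ is a disk.
\end{lemma}
\begin{proof}
We may assume that $\nu=0$ and that the two potentials $\xi^1,\xi^2$ have leading coefficients $1$ and $i$. Then $\Im\xi^2+i\Im\xi^1=U(z,\bar z)$, where
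\[
U(z,y)=z^{-n}+\sum_{1\le j<n}(\alpha_jz^{-j}+\beta_jy^{-j}).
\]
By \eqref{bc}, $U(z,\bar z)=Q(z,\bar z)$ on $\Gamma_0\setminus\{0\}$ for some polynomial $Q$.

Some non-trivial real combination of $\xi^1$ and $\xi^2$ is the potential $\xi_w$ of a translation, and it has degree exactly $n$. For a suitable constant $c$, the function $T:=\bar wz+\xi_w+c$ is real on $\Gamma_0\setminus\{0\}$. It has a simple pole at infinity, a pole of order $n$ at $0$, and no other pole. With $T^*(y):=\overline{T(\bar y)}$, the points $(z,\bar z)$, $z\in\Gamma_0\setminus\{0\}$, lie in the algebraic set
\[
T(z)=T^*(y),\qquad U(z,y)=Q(z,y).
\]
Take an irreducible component containing infinitely many of these points. It is a curve, and $z$, $y$ are non-constant meromorphic functions on the associated compact Riemann surface.

They have no common zero. Indeed, at such a point they would vanish to the same order by the first equation, so $U$ would have a pole while $Q$ would not. By the first equation again, each zero of $z$ is then a pole of $y$, and conversely each zero of $y$ is a pole of $z$.

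Near a zero of $z$ we thus have $y=(T^*)^{-1}(T(z))$, with the local inverse at infinity. So a small value of $z$ determines $y$, and $z$ has degree one. Likewise $y$ has degree one. Hence $y$ is a M\"obius function of $z$ exchanging $0$ and $\infty$, that is, $zy$ is constant.

It follows that $|z|$ takes finitely many values on $\Gamma_0$. Being connected, $\Gamma_0$ lies on a circle centered at $0$. Finally $0\notin\cF_0$, because $\xi^1$ has a pole there.
\end{proof}

\section{Detection of Polynomial Solids}\label{sec:poly}
For $\varrho\ge1$, consider the Banach space of sequences $(c_{-k})_{k\ge0}$ with norm $\sum(1+k)\varrho^k|c_{-k}|$. Let $\mathcal U_\varrho$ be the set of sequences for which $|f(\zeta)-f(\zeta')|/|\zeta-\zeta'|$ has a positive lower bound on $|\zeta|,|\zeta'|\ge1$. It is open, because $\zeta^{-k}$ is $k$-Lipschitz there. The corresponding shapes are $C^1$ for $\varrho=1$ and analytic for $\varrho>1$.

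\begin{proof}[Proof of Theorem~\ref{th:poly}]
Let $f$ be a Laurent polynomial with a pole at $0$, and let $v\ne0$. On the unit circle, the right-hand side of \eqref{bc} composed with $f$ is a trigonometric polynomial. Hence $\xi_v\circ f$ is a non-zero polynomial in $1/\zeta$ without constant term.

For large $t$, the equation $f(\zeta)=t$ has one root near infinity, and its other roots are near $0$. The function $\xi_v\circ f$ is small at the first root and large at the others. So the rational map $\pi:=(f,\xi_v\circ f)$ is birational onto its image, an irreducible curve containing the graph of $\xi_v$ near infinity.

Suppose that a position $g\cS_0$ produces the same potential. Its conformal map $\tilde f(\zeta)=af(\zeta/a)+r$ has the same form as $f$, and gives a birational map $\tilde\pi$ onto the same curve. Then $M:=\tilde\pi^{-1}\circ\pi$ is a M\"obius map with $\tilde f\circ M=f$. Near infinity $M=\tilde f^{-1}\circ f=\zeta+O(1)$, so $M(\zeta)=\zeta+b$. The only finite pole of $f$ and of $\tilde f$ is $0$, so $b=0$. Thus $\tilde f=f$ and $g\cS_0=\cS_0$.

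For the second assertion, fix a norm on $\mathcal V$. Let $N_j\subset\mathcal U_\varrho$ be the set of shapes for which there exist $g,v,v'$ with
\[
|g(0)|\le j,\quad |v|=1,\quad|v'|\le j,\quad \xi_v=g\cdot\xi_{v'},\quad d_H(g\Gamma_0,\Gamma_0)\ge1/j,
\]
where $d_H$ is the Hausdorff distance. Every non-detectable shape lies in some $N_j$. The parameters $(g,v,v')$ range over a compact set, and both $\Gamma_0$ and the Laurent coefficients of the potentials depend continuously on the shape. So $N_j$ is closed. It contains no polynomial solid other than disks, and such solids are dense in $\mathcal U_\varrho$. Baire's theorem concludes the proof.
\end{proof}

\section{Detection: General Case}\label{sec:gen}
\subsection{Singularities of the potential}\label{sub:sing}
The idea of locating the solid through the singularities of its potential comes from \cite[Section 6.1]{CMM}. We only use the smallest disk that encloses them.

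For a germ $\xi$ holomorphic and vanishing at infinity, there is a smallest compact convex set $K(\xi)$ outside which $\xi$ extends holomorphically. This is P\'olya's conjugate diagram \cite[Chapter 5]{Bo}. It is empty only for $\xi=0$, and
\[
K(g\cdot\xi)=gK(\xi),\qquad K(\xi+\xi')\subset\operatorname{conv}\big(K(\xi)\cup K(\xi')\big).
\]
For $\xi\ne0$, let $D(\xi)$ be the smallest closed disk containing $K(\xi)$, possibly of radius zero. Since $R(\nu)=\max_{z\in K(\xi)}|z-\nu|$, its center is the unique minimizer $\nu(\xi)$ of $R$.

\begin{lemma}\label{lem:center}
Let $E\ne\{0\}$ be a subspace of $W$. There are a closed disk $D_E$ and three proper subspaces $E_1,E_2,E_3$ of $E$ such that $K(\xi)\subset D_E$ for all $\xi\in E$, and $D(\xi)=D_E$ for all $\xi\in E\setminus(E_1\cup E_2\cup E_3)$.
\end{lemma}
\begin{proof}
Let $K$ be the union of the sets $K(\xi)$ over a basis of $E$, and let $D_E$ be the smallest disk containing $K$. Then $K(\xi)\subset D_E$ for all $\xi\in E$. As is classical, $D_E$ is already the smallest disk containing three points $z_1,z_2,z_3$ of $K\cap\partial D_E$, not necessarily distinct.

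The set $D_E\setminus\{z_j\}$ is convex, so $E_j:=\{\xi\in E:z_j\notin K(\xi)\}$ is a subspace. It is proper because $z_j\in K$. If $\xi$ lies in no $E_j$, then $K(\xi)$ contains the three points, and $D(\xi)=D_E$.
\end{proof}

\subsection{Finiteness}
\begin{prop}\label{prop:finite}
If $\cS_0$ is not a disk, the set $\cZ:=\{g:\ W\cap g\cdot W\ne\{0\}\}$ is finite.
\end{prop}
\begin{proof}
Suppose that there are infinitely many distinct $g_j$, and non-zero $\xi_j\in W$, such that $\xi_j':=g_j\cdot\xi_j\in W$. Choose a subspace $E$ of least dimension containing infinitely many $\xi_j$, and keep only these indices. Choose $E'$ in the same way for the remaining $\xi'_j$. Then a proper subspace of $E$ contains finitely many $\xi_j$, and a proper subspace of $E'$ contains finitely many $\xi_j'$.

\emph{The motions have a common center.}
By Lemma~\ref{lem:center}, for large $j$ the motion $g_j$ sends the center $\nu$ of $D_E$ to the center $\nu'$ of $D_{E'}$. So $g_j(z)=\nu'+a_j(z-\nu)$, with distinct $a_j$. Denote by $\lambda_n$ and $\lambda_n'$ the linear forms giving the Laurent coefficients at $\nu$ and at $\nu'$. Then $(\xi_j,\xi_j')$ solves, for $a=a_j$, the system
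\begin{equation}\label{lin}
\lambda_n'(\eta')=a^n\lambda_n(\eta)\qquad(n\ge1).
\end{equation}

\emph{The potentials are Laurent polynomials.}
View \eqref{lin} as a linear system for $\eta$ and $\eta'$ in the complex spans of $E$ and $E'$. It has finitely many unknowns and coefficients in $\C[a]$. Choose a basis of its solutions over the field $\C(a)$, made of polynomials in $a$ of degree at most $N$. For all but finitely many values of $a$, the rank of the system equals its rank over $\C(a)$ and the basis remains independent. The basis then spans the solutions at that value.

For a member of the basis and $n>N$, the left-hand side of \eqref{lin} has degree at most $N$ and the right-hand side is divisible by $a^n$. So both vanish. Hence, for large $j$, we have $\lambda_n(\xi_j)=0$ for all $n>N$. By the choice of $E$, the same holds for every element of $E$.

\emph{The leading coefficient.}
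Let $n$ be the largest index such that $\lambda_n$ does not vanish on $E$. By \eqref{lin} and the choice of $E'$, the forms $\lambda_m'$ with $m>n$ vanish on $E'$. Moreover $\lambda_n(\xi_j)\neq0$ for large $j$. By Lemma~\ref{lem:disk}, neither $\lambda_n(E)$ nor $\lambda_n'(E')$ is the whole of $\C$, so both are real lines. Then $a_j^n=\lambda_n'(\xi_j')/\lambda_n(\xi_j)$ takes at most two values. This is impossible, since the $a_j$ are distinct.
\end{proof}

\begin{remark}\label{rem:deg}
Lemma~\ref{lem:disk} and Proposition~\ref{prop:finite} do not use that $\Gamma_0$ is a Jordan curve, only that it is connected and infinite. They apply to all the shapes of \cite{CMM}, including those with slits. So, for non-zero data and a solid without stealth motion (these solids are listed in \cite[Section 4]{CMM}), the system of \cite[Section 6.2]{CMM} has finitely many solutions. The dimension considered there is always zero.
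\end{remark}

\subsection{Rigid motions preserving all the potentials}
The space $W$ alone does not determine a solid: concentric disks share it, and so do confocal ellipses. It does determine the position of a given shape.

\begin{prop}\label{prop:inv}
If $\cS_0$ is not a disk and $g\cdot W=W$, then $g\cS_0=\cS_0$.
\end{prop}
\begin{proof}
The motions preserving $W$ form a group, which is finite by Proposition~\ref{prop:finite}. After moving the origin, it is generated by $z\mapsto\rho z$ with $\rho=e^{2\pi i/k}$. We assume $k\ge2$ and show that $\rho\cS_0=\cS_0$.

\emph{Step 1: decomposition of $h$.}
The line $W_*$ is invariant. Let $X$ span it, and let $V$ be an invariant complement. The element of $V$ with $\lambda_1=b$ depends $\mathbf R$-linearly on $b$. So it can be written $bH+\bar bJ$, with $H=1/z+O(z^{-2})$ and $J=O(z^{-2})$ holomorphic in $\cF_0$. The rotation multiplies $\lambda_1$ by $\rho$, so near infinity
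\[
H(\rho z)=\rho^{-1}H(z),\qquad J(\rho z)=\rho J(z).
\]
The $W_*$-component of $\xi_w$ is $(\mu\bar w+\bar\mu w)X$ for some $\mu\in\C$. Comparing the coefficients of $\bar w$ and $w$ in \eqref{transl}, we get $h=A(1)$ and $1/h=B(1)$, where
\[
A(t):=(z+J)\,t+(\mu X-c_0)-\kappa H\,t^{-1},\qquad
B(t):=-\bar\kappa J\,t+\bar\mu X+H\,t^{-1}.
\]

If $k$ is odd, the rotation acts trivially on the real line $W_*$.

If $k$ is even, the elements of $V$ are odd functions. The planes $V$ and $W_0$ meet non-trivially, so some $\xi_w$ with $w\ne0$ is odd. Then $\cS_0$ and $-\cS_0$ have the same potential for the translation $w$, and $\cS_0=-\cS_0$ by Lemma~\ref{lem:transl}. This settles $k=2$. It also shows that $f$ and all translation potentials are odd. The potential of the rotation about $0$ is even, hence spans $W_*$. Therefore $\mu=c_0=0$ when $k$ is even.

In both cases $\mu X$ is invariant. Hence $A(t)=h(tz)$ and $B(t)=1/h(tz)$ for large $z$ and $t^k=1$. By analytic continuation,
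\begin{equation}\label{AB}
A(t)B(t)=1\qquad(z\in\cF_0,\ t^k=1).
\end{equation}

\emph{Step 2: $k\ge5$, or $k\ge3$ and $\kappa=0$.}
Unless it vanishes identically, the Laurent polynomial $A(t)B(t)-1$ has at most four non-zero roots, and at most two if $\kappa=0$. By \eqref{AB} it vanishes identically. So $A(t)$ is a monomial in $t$, equal to $(z+J)t$ for large $z$. Thus $h(\rho z)=\rho h(z)$, and $\rho\cS_0=\cS_0$.

It remains to exclude $\kappa\ne0$ when $k=4$ or $k=3$.

\emph{Step 3: $k=4$ and $\kappa\neq0$.}
Here $\mu=c_0=0$. With $U:=H-\bar J$, we have $h-1/\bar h=z-\bar U-\kappa U$, and this quantity tends to $0$ on $\Gamma_0$. Since $f$ is odd and injective on $|\zeta|\ge1$, the origin is interior to $\cS_0$.

Let $\mathcal O$ be the unbounded component of the complement of the connected set $\cS_0\cup i\cS_0$. Its boundary is connected, invariant under multiplication by $i$, and covered by $\Gamma_0$ and $i\Gamma_0$. So it contains a point $z_0\in\Gamma_0\cap i\Gamma_0$, and $iz_0\in\Gamma_0$ as well.

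In $\mathcal O$ we have $U(iz)=-iU(z)$. Let $z\to z_0$ in $\mathcal O$, and use the boundary relation at $z_0$ and at $iz_0$. We get
\[
\bar U+\kappa U\to z_0,\qquad \bar U-\kappa U\to z_0 .
\]
So $U\to0$ and $z_0=0$, a contradiction.

\emph{Step 4: $k=3$, $\kappa\ne0$ and $\mu=0$.}
Grouping the powers of $t$ modulo $3$ in \eqref{AB} gives
\[
\bar\kappa c_0J=\kappa H^2,\qquad c_0H=-\bar\kappa J(z+J),\qquad H(z+J)+|\kappa|^2HJ=1 .
\]
The first two equations give $\kappa H(z+J)=-c_0^2$. By the third, $HJ$ is constant, hence zero. So $J=0$, and the first equation gives $H=0$, a contradiction.

\emph{Step 5: $k=3$ and $\kappa\mu\ne0$.}
Regard $(z,H,J,X)$ as coordinates on $\C^4$, and let $\mathcal Y$ be the algebraic set defined by the three equations \eqref{AB}. We claim that
\begin{equation}\label{growth}
|H|+|J|+|X|\le C(1+|z|)\quad\text{on }\mathcal Y .
\end{equation}
Otherwise, normalizing a sequence of points and passing to the limit gives $(H,J,X)\ne0$ with $A_0(t)B(t)=0$ for $t^3=1$, where $A_0(t):=Jt+\mu X-\kappa Ht^{-1}$. One of the two factors vanishes at two cube roots of unity. Let $\tau$ be the third root.

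If that factor is $A_0$, then $\tau J=\mu X=-\kappa H/\tau=:\gamma$, and $\gamma\ne0$. Hence
\[
A_0(\tau)B(\tau)=3\gamma^2\big(\bar\mu/\mu-\bar\kappa-1/\kappa\big).
\]
This is not zero, because $|\bar\kappa+1/\kappa|\ge2$. If that factor is $B$, then $-\bar\kappa\tau J=\bar\mu X=H/\tau=:\gamma\neq0$, and the product equals $3\gamma^2(\mu/\bar\mu-\kappa-1/\bar\kappa)\neq0$. This proves \eqref{growth}.

Let $(w,\omega)$ be the velocity whose potential is $X$. We have $\omega\ne0$, since $X\notin W_0$. Let $\mathcal Y'$ be the complex conjugate of $\mathcal Y$, on which we use primed letters. Let $\mathcal X\subset\mathcal Y\times\mathcal Y'$ be the algebraic set defined by
\[
A(1)A'(1)=1,\qquad X-X'=i\omega zz'-\bar wz+wz'+2ic,
\]
where $c$ is the constant in \eqref{bc} for $X$. By \eqref{growth}, the functions $H,J,X$ are bounded near $\Gamma_0$. For $z\in\Gamma_0$, a cluster value of them gives a point $p\in\mathcal Y$ with $(p,\bar p)\in\mathcal X$ and $A(1)=h(z)$. So the polynomial $A(1)$ takes infinitely many values on $\mathcal X$.

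On the other hand, \eqref{growth} and the second equation give $|zz'|\le C'(1+|z|+|z'|)$ on $\mathcal X$. Thus $\min(|z|,|z'|)$ is bounded on $\mathcal X$. Since $A(1)=B'(1)$ on $\mathcal X$, applying \eqref{growth} on $\mathcal Y$ or on $\mathcal Y'$ shows that $A(1)$ is bounded there. But the image of a complex algebraic set under a polynomial is finite or cofinite in $\C$, by Chevalley's theorem. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $g_1\cdot\xi_{v_1}=g_2\cdot\xi_{v_2}\ne0$, then $g_1^{-1}g_2\in\cZ$, and $\cZ$ is finite by Proposition~\ref{prop:finite}. The set of ambiguous velocities is the union of $\{0\}$ and of the subspaces
\[
\{v\in\mathcal V:\ \xi_v\in g\cdot W\},\qquad g\in\cZ,\quad g\cS_0\ne\cS_0 .
\]
Each of them is proper by Proposition~\ref{prop:inv}. Proposition~\ref{prop:plane} provides one of dimension two.
\end{proof}

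\subsection{Number of positions}
\begin{proof}[Proof of Theorem~\ref{th:count}]
Let $G$ be the set of rigid motions $g$ such that $\eta_g:=g^{-1}\cdot\xi$ belongs to $W$. The compatible positions are the sets $g\cS_0$ with $g\in G$. The disks $D(\eta_g)$ all have the same radius, and their centers are the points $g^{-1}(\nu)$. For every subspace $E\neq\{0\}$ of $W$, the following alternative holds:
\begin{quote}
$(*)$ either all the $\eta_g$ lying in $E$ have the same center, or they are contained in three proper subspaces of $E$.
\end{quote}
Indeed, if one of them avoids the three subspaces of Lemma~\ref{lem:center}, then $D_E$ has the common radius. By uniqueness of the smallest enclosing disk, $D(\eta_g)=D_E$ for every $\eta_g\in E$.

1. By $(*)$, a line carries at most one center, a plane at most three, and $W$ at most nine. If $\eta_g$ and $\eta_{g'}$ have the same center, then $g'g^{-1}$ is a rotation about $\nu$.

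2. Let $m\geq1$ be the index of the first non-zero coefficient of $\xi$. A motion $az+r$ multiplies this coefficient by $a^m$. So if $\eta_g$ and $\eta_{g'}$ lie on one real line, they agree up to sign, and $g'g^{-1}\cdot\xi=\pm\xi$. Such a motion fixes $\nu$ and satisfies $a^{2m}=1$. Hence a line contains $\eta_g$ for at most $2m$ motions $g$.

If $m\ge2$, all the $\eta_g$ lie on the line $W_*$. Conversely, a motion that preserves $\xi$ up to sign sends compatible positions to compatible positions. The bound is attained in Section~\ref{sec:ex}.

3. Now $m=1$, so a line accounts for at most two motions. The $\eta_g$ with a given center $\nu'$ have the form $\sum_j a^j\lambda_j(\nu)(z-\nu')^{-j}$, where the unimodular number $a$ determines $g$. We count those lying in a subspace $E$.

If $\xi$ is a pure dipole, there are at most two, by Lemma~\ref{lem:disk}. Otherwise, the point $(a\lambda_1,a^n\lambda_n(\nu))$ must lie in a fixed real subspace of $\C^2$ of dimension at most $\dim E$.
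\begin{itemize}
\item For $E=W$, this makes $a$ a zero of a non-zero real trigonometric polynomial of degree at most $n$. There are at most $2n$ solutions.
\item If $E$ is a plane on which $\lambda_1$ is injective, we get an equation $a^n=\alpha a+\beta\bar a$. It has at most $n+1$ solutions.
\item If $E$ is any other plane, $a\lambda_1$ is confined to a real line. There are at most two solutions.
\end{itemize}
By $(*)$, a plane accounts for at most $\max(6,n+1)$ motions. By $(*)$ again, $G$ has at most $\max(2n,3\max(6,n+1))=\max(18,3n+3)$ elements. Four positions are obtained in Section~\ref{sec:ex}.
\end{proof}

\section{Tracking}\label{sec:track}
\begin{proof}[Proof of Theorem~\ref{th:track}]
Let $v_1(t)$ and $v_2(t)$ be the velocities in the frame of the solid, and set $\gamma(t):=g_1(t)^{-1}g_2(t)$. On the open set of times where $v_1\ne0$, the common potential is not zero. There the continuous function $\gamma$ takes its values in the finite set $\cZ$, so $\dot\gamma=0$. At the other times the potential vanishes, so $v_1=v_2=0$ and again $\dot\gamma=0$. Thus $\gamma$ is constant, and the two motions have the same velocity field in the fixed frame.

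Applying $g_1(t)^{-1}$, we see that $\cS_0$ and $\gamma\cS_0$ have the same potential when both move with the velocity field $v_1(t)$. By linearity, this holds for every field in the span $\mathcal L$ of the $v_1(t)$, $t\in[0,T]$.

If $\mathcal L$ contains a non-zero translation, Lemma~\ref{lem:transl} gives $\gamma\cS_0=\cS_0$, and the positions agree at all times. Otherwise $\mathcal L$ consists of multiples of a single field $i(z-s)$. Then $v_1(t)$ vanishes at $s$ for all $t$, so $g_1(t)(s)$ is constant. The last example of Section~\ref{sec:ex} shows that the positions may differ in this case.
\end{proof}

\section{Conclusion}\label{sec:concl}
For every non-circular Jordan shape, one measurement determines the configuration for almost every velocity, and a non-zero measurement always leaves finitely many possibilities. The description of the exceptional velocities by lines and planes, the bound $2m$, and the exception in the tracking theorem cannot be improved.

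Two questions are not settled here. When $\lambda_1\neq0$, we do not know the optimal number of positions. Our examples reach four, and we have not proved a bound independent of $n$. Also, although polynomial solids and generic solids are detectable, we have no explicit criterion on the sequence $(c_{-k})$ that decides whether an arbitrary shape has a non-zero ambiguous velocity. Proposition~\ref{prop:plane}, in which the angle of $\rho$ is arbitrary, suggests that such a criterion cannot rest on symmetry alone.

\end{document}
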